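\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\af{\mathfrak a}
\newcommand\uf{\mathfrak u}
\newcommand\ep{\varepsilon}
\newcommand\im{\mathfrak i\,}
\newcommand\Iw{\mathsf H}
\newcommand\Br{\mathsf B}
\newcommand\cf{\mathbf c}
\newcommand\Acal{\mathcal A}
\newcommand\Bcal{\mathcal B}
\newcommand\Ecal{\mathcal E}
\newcommand\Mcal{\mathcal M}
\newcommand\Vcal{\mathcal V}
\newcommand\Poiss{\boldsymbol\Pi}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}

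\begin{document}

\title[Fatou theorem for all eigenvalues]{The Fatou theorem and Hardy spaces for all eigenvalues on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{43A85; 31B30, 42B25, 22E30}
\keywords{Symmetric space, Poisson transform, polyharmonic functions, Fatou theorem, Hardy space, multi-parameter singular integrals}

\begin{abstract}
We consider Poisson transforms of $L^p$ functions, $1<p<\infty$, on a Riemannian symmetric space of noncompact type and arbitrary rank, together with their polyharmonic analogues. For every eigenvalue, including those in the $L^2$-spectrum and the singular ones, we prove an admissible maximal inequality with an explicit weight, which for eigenfunctions is optimal. We deduce a Fatou theorem for unrestricted admissible approach: at almost every boundary point, the transform is asymptotic to a finite sum of waves whose amplitudes are the boundary function and its images under intertwining operators. We then characterise the Poisson transforms of $L^p$ functions by a Hardy type condition. For oscillating eigenfunctions, characterisations of this kind were known in rank one, and in higher rank for $p=2$ in terms of averages over large balls.
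\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper determines the boundary behaviour of Poisson integrals of $L^p$ functions on a symmetric space of noncompact type, with no restriction on the rank, the eigenvalue or the order of polyharmonicity.

On the hyperbolic disk, with Poisson kernel $P(z,\xi)$, the polyharmonic functions for the eigenvalue $s^2-\frac14$ are built from the kernels $\partial_s^{\,n}P(z,\xi)^{s+1/2}$, where $\Re s\geqslant0$. This was shown by {\sc Picardello, Salvatori and Woess}~\cite{PSW}, who also proved a Fatou theorem: the transform of $f$, divided by the transform of $1$, tends to $f$ non-tangentially almost everywhere. They have to omit the interior of the $L^2$-spectrum, where the denominator oscillates. In higher rank, oscillation occurs for a large set of parameters, which contains almost all of those in the Plancherel formula. We want to know what becomes of Fatou's theorem there.

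Let $X=G/K$, where $G$ is a connected noncompact semisimple Lie group with finite centre and $K$ is a maximal compact subgroup, and let $o=eK$. Fix an Iwasawa decomposition $G=KAN$ and write $g\in\mathsf k(g)\,e^{\Iw(g)}N$ with $\Iw(g)\in\af$. The boundary is $B=K/M$, where $M$ is the centraliser of $A$ in $K$. Let $\Sigma^+$ be the set of positive indivisible roots, $\alpha_1,\dots,\alpha_r$ the simple roots, $W$ the Weyl group and $\rho$ the half sum of all positive roots with multiplicities. We identify $\af$ with $\R^r$ by $H_i=\alpha_i(H)$, order it coordinatewise, and set $|H|=\max_i|H_i|$. By $H\to\infty$ we mean $\min_iH_i\to\infty$. Every $z\in X$ lies in $Ke^{z^+}o$ for a unique $z^+\geqslant0$. For $\xi=kM$ and $a\geqslant0$, the \emph{admissible region} is
$$
\Gamma_a(\xi)=\bigl\{z\in X:\ d(z,ke^Ho)\leqslant a\ \text{ for some }H\geqslant0\bigr\}.
$$
We say that $z\to\xi$ \emph{admissibly} if $z$ stays in some $\Gamma_a(\xi)$ and $z^+\to\infty$. No relation between the coordinates of $z^+$ is imposed.

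The invariant differential operators on $X$ are the operators $L_q$ indexed by the $W$-invariant polynomials $q$ on $\af_\C^*$. Let $\Ecal_\lambda$ be the space of solutions of $L_qF=q(\lambda)F$ for all $q$. It depends only on the orbit $W\lambda$, so we lose nothing by assuming throughout that
$$
\Re\lambda\ \text{ is dominant, that is, }\ \Re\langle\lambda,\alpha_i\rangle\geqslant0\ \text{ for all }i.
$$
By the theorem of {\sc Kashiwara et al.}~\cite{KKM}, the \emph{Poisson transform}
$$
\Poiss_\lambda f(go)=\int_Ke^{-(\lambda+\rho)\Iw(g^{-1}k)}f(kM)\,dk
$$
then extends to a bijection from the analytic functionals on $B$ onto $\Ecal_\lambda$. If $D$ is a holomorphic differential operator of order $n$ with constant coefficients in the variable $\zeta\in\af_\C^*$, we set
$$
\Poiss_{D,\lambda}f=D\,\Poiss_\zeta f\,\big|_{\zeta=\lambda}\,.
$$
This function is polyharmonic, in that $(L_q-q(\lambda))^{n+1}$ annihilates it for every $q$.

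The oscillation is governed by the set
$$
[\lambda]=\{\mu\in W\lambda:\ \Re\mu=\Re\lambda\}.
$$
With $\Sigma_\mu^+=\{\alpha\in\Sigma^+:\langle\mu,\alpha\rangle=0\}$, we define the weight
\begin{equation}\label{eq:Psi}
\Psi_{n,\lambda}(H)=(1+|H|)^n\,\varpi_\lambda(H)\,e^{(\Re\lambda-\rho)(H)},\qquad
\varpi_\lambda(H)=\max_{\mu\in[\lambda]}\prod_{\alpha\in\Sigma_\mu^+}\bigl(1+|\alpha(H)|\bigr).
\end{equation}
For $\mu\in[\lambda]$, and with Harish-Chandra's function $\cf$, we define the \emph{partial wave}
\begin{equation}\label{eq:Phi}
\Phi_{D,\mu}(H)=D\sum_{w\in W:\ w\lambda=\mu}\cf(w\zeta)\,e^{(w\zeta-\rho)(H)}\ \Big|_{\zeta=\lambda}\,.
\end{equation}
The poles of $\cf$ cancel in this sum, and $\Phi_{D,\mu}$ is a polynomial times $e^{\mu-\rho}$; see Lemma \ref{lem:waves}. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\Re\lambda$ be dominant, let $D$ have order $n\geqslant0$, and let $1<p<\infty$.
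\\[3pt]
{\bf (A)} For every $a\geqslant0$ there is a constant $C$ such that for all $f\in L^p(B)$,
$$
\biggl\|\,\sup_{z\in\Gamma_a(\,\cdot\,)}\frac{|\Poiss_{D,\lambda}f(z)|}{\Psi_{n,\lambda}(z^+)}\biggr\|_{L^p(B)}\leqslant C\,\|f\|_p\,.
$$
{\bf (B)} For each $\mu\in[\lambda]$ there is a unique bounded invertible operator $V_\mu$ on $L^p(B)$ with $\Poiss_\lambda=\Poiss_\mu V_\mu$; in particular $V_\lambda=I$. If $f\in L^p(B)$, then for almost every $\xi\in B$,
\begin{equation}\label{eq:Fatou}
\Poiss_{D,\lambda}f(z)=\sum_{\mu\in[\lambda]}\Phi_{D,\mu}(z^+)\,V_\mu f(\xi)+o\bigl(\Psi_{n,\lambda}(z^+)\bigr)
\quad\text{as }z\to\xi\text{ admissibly.}
\end{equation}
{\bf (C)} A function $F\in\Ecal_\lambda$ is the Poisson transform of some $f\in L^p(B)$ if and only if
$$
\sup_{H\geqslant0}\ \frac1{\Psi_{0,\lambda}(H)}\Bigl(\int_K|F(ke^Ho)|^p\,dk\Bigr)^{1/p}<\infty,
$$
and this supremum is comparable with $\|f\|_p$.
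\end{theorem}

The central case is that of a regular $\lambda\in\im\af^*$, a generic point of the $L^2$-spectrum. There the theorem says that $\sup_{H\geqslant0}e^{\rho(H)}|\Poiss_\lambda f(ke^Ho)|$ belongs to $L^p(K)$, and that for almost every $k$,
$$
e^{\rho(H)}\,\Poiss_\lambda f(ke^Ho)-\sum_{w\in W}\cf(w\lambda)\,e^{w\lambda(H)}\,V_{w\lambda}f(kM)\longrightarrow0\qquad(H\to\infty).
$$
Replacing the kernel by its absolute value loses a polynomial factor of degree $|\Sigma^+|$, so these statements depend on cancellation.

The Fatou theorem for harmonic functions on $X$ begins with {\sc Helgason and Kor\'anyi}~\cite{HK}. After work of {\sc Lindahl}~\cite{Li}, {\sc Stein}~\cite{St} and others, {\sc Sj\"ogren}~\cite{Sj1} obtained admissible convergence for all $p>1$. Other eigenvalues were considered by {\sc Michelson}~\cite{Mi}, and $\lambda=0$ by {\sc Sj\"ogren}~\cite{Sj2}. {\sc Ben Sa\"id, Oshima and Shimeno}~\cite{BOS} proved Fatou type theorems and the Hardy space characterisation when $\lambda$ and $\Re\lambda$ have the same stabiliser in $W$. All these results concern the case $[\lambda]=\{\lambda\}$, in which there is a single wave.

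For imaginary $\lambda\ne0$ in rank one, the $L^p$ theory of $\Poiss_\lambda$ is due to {\sc Ionescu}~\cite{Io}, {\sc Boussejra and Sami}~\cite{BSa}, {\sc Kumar, Ray and Sarkar}~\cite{KRS} and {\sc Boussejra and Ourchane}~\cite{BO}. It rests on one-parameter singular integrals. In higher rank, {\sc Kaizuka}~\cite{Ka1}, \cite{Ka2} proved a conjecture of {\sc Strichartz}~\cite{Str} by describing $\Poiss_\lambda(L^2)$, and the asymptotics of its elements, in terms of mean squares over large balls. Asymptotic expansions in the sense of distributions are known for all $\lambda$; see {\sc van den Ban and Schlichtkrull}~\cite{BSc}. To our knowledge, all three parts of Theorem \ref{thm:main} are new for irreducible spaces of rank at least two whenever $[\lambda]\ne\{\lambda\}$, already for $D=1$.

In \S\ref{sec:kernel} we pass to the nilpotent group opposite to $N$. There the Poisson kernel is a bounded algebraic multiple of a convolution product of rank one kernels. In \S\ref{sec:singular} we use this to prove a maximal inequality for $r$-parameter singular integrals built from that kernel, although the kernel need not be integrable. We follow the Littlewood--Paley scheme of {\sc Duoandikoetxea and Rubio de Francia}~\cite{DR} and use the smoothing effect of iterated convolutions found by {\sc Christ}~\cite{Ch} and {\sc Ricci and Stein}~\cite{RS1}. Our cancellation condition is of the kind used by {\sc Ricci and Stein}~\cite{RS2} and {\sc Stein and Street}~\cite{SS}.

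In \S\ref{sec:repr} we represent the Poisson transform as a weighted truncation of such a singular integral. This is a version of Harish-Chandra's method of the constant term, arranged so as to work along all walls of the chamber at once. Parts (A) and (B) are proved in \S\ref{sec:Fatou}, and part (C), with a polyharmonic extension, in \S\ref{sec:Hardy}. In \S\ref{sec:exa} we show that the weight $\Psi_{0,\lambda}$ and the range of $p$ cannot be improved. We also return to the disk and answer a question from \cite{PSW}.

\section{The Poisson kernel on the nilpotent group}\label{sec:kernel}

We refer to {\sc Helgason}~\cite{He} and {\sc Knapp}~\cite{Kn} for structure theory. Let $U$ be the group opposite to $N$. Its Lie algebra is $\uf=\bigoplus_{\gamma>0}\uf_\gamma$, where $\uf_\gamma$ is the root space of $-\gamma$, and we fix an orthonormal basis of root vectors. Haar measure is normalised by $\int_Ue^{-2\rho\Iw(y)}dy=1$. We need two objects for each simple root:
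\begin{itemize}
\item the subgroup $U_i=\exp(\uf_{\alpha_i}+\uf_{2\alpha_i})$; these subgroups generate $U$;
\item the ideal $\uf^i$, the sum of those $\uf_\gamma$ for which $\alpha_i$ occurs in $\gamma$.
\end{itemize}
The dilation $\delta_Hy=e^Hye^{-H}$ multiplies $\uf_\gamma$ by $e^{-\gamma(H)}$. On $U_i$ it depends only on $l=H_i$ and is also denoted by $\delta_l$. We write $|y|$ for the norm of $\log y$, and $\langle y\rangle\geqslant1$ for the operator norm of $\mathrm{Ad}\,y$ on the Lie algebra of $G$. The latter is submultiplicative, $\langle y^{-1}\rangle=\langle y\rangle$, and $\langle\delta_Hy\rangle\leqslant e^{C|H|}\langle y\rangle$.

Let $R(y)f(x)=f(xy)$, and let $R(Z)$ be the corresponding vector field for $Z\in\uf$. For a measure $m$ on $U$ put
$$
T_H(m)=\int_UR(\delta_Hy)\,dm(y),\qquad T(m)=T_0(m).
$$
Then $T_H(m*m')=T_H(m)T_H(m')$, and $T_{H+H'}(m)$ is conjugate to $T_H(m)$ by the dilation $\delta_{H'}$. The measure $m^*$ is defined by $T(m^*)=T(m)^*$. Functions on $U$ are identified with measures.

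Set $\psi_\zeta(y)=e^{-(\zeta+\rho)\Iw(y)}$, so that $\int_U\psi_\zeta=\cf(\zeta)$ when $\Re\zeta$ is strictly dominant. For $f\in C_c^\infty(U)$, the function $P_\zeta f(go)=\int_Ue^{-(\zeta+\rho)\Iw(g^{-1}y)}f(y)\,dy$ belongs to $\Ecal_\zeta$, and
\begin{equation}\label{eq:Upicture}
P_\zeta f(xe^Ho)=e^{(\zeta-\rho)(H)}\,T_H(\psi_\zeta)f(x),\qquad x\in U,\ H\in\af.
\end{equation}
If $f\in C^\infty(B)$ is supported in the dense open cell $B_0=\mathsf k(U)M/M$, then
\begin{equation}\label{eq:pictures}
\Poiss_\zeta f=P_\zeta f_\zeta\,,\qquad\text{where}\quad f_\zeta(y)=e^{(\zeta-\rho)\Iw(y)}f(\mathsf k(y)M).
\end{equation}

We shall use that $\psi_\zeta$ is a product of powers of polynomials. Let $v_i$ be a unit vector in the top exterior power of the subalgebra opposite to $\uf^i$. Its weight $2\rho_i$ is a positive multiple of the $i^{\text{th}}$ fundamental weight, and
$$
q_i(y)=e^{4\rho_i\Iw(y)}=\|\mathrm{Ad}(y)v_i\|^2\geqslant1
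$$
is a polynomial on $U$. Thus $\psi_\zeta=\prod_{i=1}^rq_i^{-z_i}$, where $\zeta+\rho=\sum_i4z_i\rho_i$. Moreover,
\begin{equation}\label{eq:monotone}
|\psi_\zeta|\leqslant\psi_{-\ep\rho}\leqslant1\qquad\text{if $0<\ep<1$ and $\Re\zeta+\ep\rho$ is dominant.}
\end{equation}
For each $\ep$, the last condition holds for all $\zeta$ in a neighbourhood of $\lambda$.

Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_d}$ of the longest element of $W$. The next lemma restates the factorisation of the intertwining integral of {\sc Schiffmann}~\cite{Sc} and {\sc Knapp and Stein}~\cite{KS}.

\begin{lem}\label{lem:factor}
There is a polynomial $q_0$ on $U$ with $0\leqslant q_0\leqslant e^{4\rho\Iw}$ and the following property. For $0<\ep<1$, the measure $q_0^{-(1-\ep)/4}dy$ is a convolution $k_1*\cdots*k_d$, where $k_j$ is a measure on $U_{i_j}\setminus\{e\}$ with a smooth positive density. The image of $k_j$ under $\delta_l$ is $e^{\ep_jl}k_j$, where $0<\ep_j\leqslant C\ep$ and $C$ depends only on $G$.
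\end{lem}

\begin{proof}
On the open Bruhat cell write $g\in UMe^{\Br(g)}N$. If $v$ is a unit vector in the top exterior power of the Lie algebra of $N$, then $e^{2\rho\Br(g)}=|\langle\mathrm{Ad}(g)v,v\rangle|\leqslant\|\mathrm{Ad}(g)v\|=e^{2\rho\Iw(g)}$. We represent Weyl group elements in $K$ and take $q_0(y)=e^{4\rho\Br(w_0^{-1}y)}$.

Let $F\geqslant0$ be a Borel function on $G$ with $F(gme^Hn)=e^{-(\nu+\rho)(H)}F(g)$ for $m\in M$, $n\in N$, where $\nu\in\af^*$. We recall three facts about $\mathcal J_wF(g)=\int_{U\cap w^{-1}Nw}F(gwy)\,dy$; see \cite[Chapter VII]{Kn}. It transforms in the same way with $w\nu$ in place of $\nu$. One has $\mathcal J_{w_0}=\mathcal J_{s_{i_1}}\cdots\mathcal J_{s_{i_d}}$ up to a positive constant. Finally, for $w=w_0$ and $w=s_i$,
$$
\mathcal J_wF(g)=\int F(gy)\,e^{(\nu-\rho)\Br(w^{-1}y)}\,dy,
$$
where the integral is over $U$ and $U_i$ respectively. The restriction of $F$ to $U$ is arbitrary. Taking $\nu=\ep\rho$ and $g=e$ gives the factorisation, with $k_j$ proportional to $e^{(\nu_j-\rho)\Br(s_{i_j}^{-1}y)}dy$ and $\nu_j=\ep\,s_{i_{j+1}}\cdots s_{i_d}\rho$. Since $\Br(s_i^{-1}\delta_Hy)=\Br(s_i^{-1}y)+s_iH-H$, we get $\ep_j=2\langle\nu_j,\alpha_{i_j}\rangle/\langle\alpha_{i_j},\alpha_{i_j}\rangle$. This is positive because the expression is reduced.
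\end{proof}

\begin{dfn}\label{def:bump}
A complex measure $m$ on $U_i$ is a \emph{bump of level $l\in\Z$ with constant $C_*$} if it is the image under $\delta_l$ of a measure $m^\circ$ such that
\begin{enumerate}
\item[(i)] $\int\bigl(\langle y\rangle^3+|y|\bigr)\,d|m^\circ|(y)\leqslant C_*$;
\item[(ii)] if $l>0$, then $m^\circ(U_i)=0$;
\item[(iii)] if $l<0$, then $\|y\cdot m^\circ-m^\circ\|\leqslant C_*|y|^{1/2}$ for all $y\in U_i$.
\end{enumerate}
Here $y\cdot m^\circ$ is the left translate, and the norm is total variation.

A \emph{word of levels $l_1,\dots,l_k$} is the image under multiplication of a measure
$$
\beta(y_1,\dots,y_k)\,dm_1(y_1)\cdots dm_k(y_k),\qquad|\beta|\leqslant1,
$$
where $m_j$ is a bump of level $l_j$ on one of the groups $U_i$, and so is $\beta\,m_j$ for all fixed values of the other variables, all with a common constant $C_*$.
\end{dfn}

Thus a bump has mean zero if it is small, and is regular if it is large. A convolution of bumps is a word, and so is a convolution of words.

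\begin{pro}\label{pro:decomp}
Let $0<\ep<1$, and let $\zeta$ range over a bounded set on which $\Re\zeta+\ep\rho$ is dominant. Then
$$
\psi_\zeta=\sum_{t\in\N_0^d}e^{\ep_1t_1+\dots+\ep_dt_d}\;v_t\,,
$$
with convergence in total variation on compact sets. Here $v_t$ is a word of levels $-t_1,\dots,-t_d$ whose constant is independent of $t$ and $\zeta$. Moreover, $|v_t|\leqslant m_1*\cdots*m_d$, where $m_j$ is bounded by a dilate of the restriction of $k_j$ to a fixed bounded set.
\end{pro}

\begin{proof}
Let $\beta=\psi_\zeta\,q_0^{(1-\ep)/4}$. Then $|\beta|\leqslant1$ by \eqref{eq:monotone}, and $\psi_\zeta$ is the image of $\beta(y_1\cdots y_d)\,dk_1\cdots dk_d$. On $U_{i_j}$ choose $\chi\in C_c^\infty$, equal to $1$ near $e$, with $\chi\geqslant0$ and $\chi'=\chi-\chi\circ\delta_{-1}\geqslant0$. We split $k_j$ according to $1=\chi+\sum_{t\geqslant1}\chi'\circ\delta_t$. The piece with index $t_j$ is $e^{\ep_jt_j}m_j$, where $m_j=\chi k_j$ if $t_j=0$, and otherwise $m_j$ is the image of $\chi'k_j$ under $\delta_{-t_j}$. The measure $\chi k_j$ is finite because $\ep_j>0$, and $\chi'k_j$ has a density in $C_c^\infty$. This defines $v_t$, and only condition (iii) for $\beta\,m_j$ remains to be checked.

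Let $y(s)$ be a polynomial curve in $U$ of bounded degree. Since $\beta$ is a product of powers of $q_0,\dots,q_r$ and $|\beta|\leqslant1$, either $\beta$ vanishes on the curve or
$$
\Bigl|\frac d{ds}\beta(y(s))\Bigr|\leqslant C\sum_k|s-s_k|^{-1},
$$
where the $s_k$ are the boundedly many complex zeroes of the polynomials $q_i(y(s))$. Let $0<h\leqslant\frac14$. If $s$ is at distance at least $h^{1/2}$ from all the $s_k$, then $|\beta(y(s+h))-\beta(y(s))|\leqslant Ch^{1/2}$. The remaining $s$ form a set of measure at most $Ch^{1/2}$. Hence, for intervals $I$ of bounded length,
\begin{equation}\label{eq:curve}
\int_I\bigl|\beta(y(s+h))-\beta(y(s))\bigr|\,ds\leqslant Ch^{1/2},
\end{equation}
with $C$ independent of the coefficients of the curve. We apply this to the curves $s\mapsto x\,\delta_{-t_j}\bigl(\exp(sZ)y\bigr)\,x'$, where $x,x'\in U$ are arbitrary and $Z$ is a unit vector in the Lie algebra of $U_{i_j}$. Integrating over the cosets $\exp(\R Z)y$ which meet the support of $\chi'$, and using the smoothness of $\chi'k_j$, we obtain (iii) for small translations. For the others it follows from (i).
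\end{proof}

\section{Maximal singular integrals}\label{sec:singular}

\begin{dfn}
A function $\varphi\in C_c^\infty(U)$ is \emph{cancellative} if for every $i$ one can write $T(\varphi)=\sum_ZR(Z)T(\varphi_Z)$, where $Z$ runs through the basis of $\uf^i$ and $\varphi_Z\in C_c^\infty(U)$. A family of such functions is \emph{bounded} if all $\varphi$ and $\varphi_Z$ stay in a bounded subset of $C_c^\infty(U)$.
\end{dfn}

Since $\uf^i$ is an ideal and $R(y)R(Z)=R(\mathrm{Ad}(y)Z)R(y)$, the vector fields can equally be placed on the right. Hence $\varphi^*$ is cancellative along with $\varphi$. All constants in this section are uniform over bounded families, and $\|\cdot\|$ denotes the norm of $L^2(U)$ or of an operator on it.

Fix a symmetric probability measure $\mathsf e_i$ on $U_i$ with a density in $C_c^\infty(U_i)$, and write $E_l^i=T_H(\mathsf e_i)$ when $H_i=l$. The following lemma is a quantitative form of the Mautner phenomenon: almost invariance under $U_i$ forces almost orthogonality to derivatives along the whole ideal $\uf^i$.

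\begin{lem}\label{lem:Mautner}
There is $\theta_0>0$, depending only on $G$, such that
$$
\|T(\varphi)R(x)T(m)\|\leqslant C\,C_*\,\langle x\rangle^3\,e^{-\theta_0|l|}
$$
for cancellative $\varphi$, all $x\in U$, and all bumps $m$ of level $l$ with constant $C_*$.
\end{lem}

\begin{proof}
Let $m$ live on $U_i$. We may assume $C_*=1$, and the case $l=0$ is trivial. If $l>0$, use (i), (ii) and $\|T(\varphi)R(x)(R(\delta_ly)-I)\|\leqslant C\langle x\rangle e^{-l}|y|$. Now let $l=-L<0$.
\\[4pt]
{\bf 1)} We use the following result of {\sc Ricci and Stein}~\cite[\S2]{RS1}. If the product of finitely many connected analytic submanifolds of $U$ contains an open set, then a convolution of smooth compactly supported measures on them has an integrable density, and this density satisfies an $L^1$-H\"older condition under translations.

Let $\mathsf s$ be the convolution of $\mathsf e_1,\dots,\mathsf e_r$ in an order which begins with $\mathsf e_i$. Since the $U_j$ generate $U$, the result applies to some convolution power of $\mathsf s^**\mathsf s$. Thus the positive contraction $S=T(\mathsf s)^*T(\mathsf s)$ satisfies $\|S^k(R(y)-I)\|\leqslant C|y|^c$ for some $k$ and $c>0$. The spectral theorem gives $\langle Sg,g\rangle\leqslant\langle S^kg,g\rangle^{1/k}\|g\|^{2-2/k}$. Therefore, for some $c_1>0$,
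\begin{equation}\label{eq:smoothing}
\|T(\mathsf s)(R(y)-I)\|\leqslant C|y|^{c_1},\qquad y\in U.
\end{equation}
{\bf 2)} Let $\|f\|=\|g\|=1$ and $\eta=T(m)f$. Then $\|\eta\|\leqslant1$, and (iii) gives $\|R(\delta_{-L}y)\eta-\eta\|\leqslant|y|^{1/2}$ for $y\in U_i$. Hence
\begin{equation}\label{eq:flat}
\|E_{-L/2}^i\,\eta-\eta\|\leqslant Ce^{-L/4}.
\end{equation}
As $\varphi^*$ is cancellative, $\langle x\rangle^{-3}R(x^{-1})T(\varphi)^*g$ is a sum of boundedly many terms $R(Z)h$, where $Z$ is a basis vector of $\uf^i$, and $h$ and its left-invariant derivatives of order at most two have norm at most $C$. It is enough to prove $|\langle R(Z)h,\eta\rangle|\leqslant Ce^{-\theta_0L}$.

Define $H$ by $H_i=-L/2$ and $H_j=c_2L$ for $j\ne i$. Here $0<c_2\leqslant\frac14$ is so small that $\gamma(H)\leqslant-L/4$ for all positive roots $\gamma$ in which $\alpha_i$ occurs. For $0<t\leqslant1$ let $h_t=t^{-1}(R(\exp tZ)-I)h$. Then $\|h_t-R(Z)h\|\leqslant Ct$, and $h_t$ and its first derivatives have bounded norm. So $\|E_{c_2L}^jh_t-h_t\|\leqslant Ce^{-c_2L}$ for $j\neq i$, and together with \eqref{eq:flat} this yields
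$$
\bigl|\langle h_t,\eta\rangle-\langle T_H(\mathsf s)h_t,\eta\rangle\bigr|\leqslant Ce^{-c_2L}.
$$
Since $|\delta_{-H}\exp tZ|\leqslant e^{-L/4}$, the dilated form of \eqref{eq:smoothing} gives $\|T_H(\mathsf s)h_t\|\leqslant Ct^{-1}e^{-c_1L/4}$. The choice $t=e^{-c_1L/8}$ completes the proof.
\end{proof}

\begin{lem}\label{lem:word}
For every $k$ there is $\theta>0$, depending only on $G$ and $k$, such that
$$
\|T(\varphi)T(v)\|\leqslant C\,C_*^k\,e^{-\theta\max_j|l_j|}
$$
for cancellative $\varphi$ and all words $v$ of levels $l_1,\dots,l_k$ with constant $C_*$.
\end{lem}

\begin{proof}
Let $L=\max_j|l_j|$, let $b>1$ be a large constant, and let $j$ be the first index with $|l_j|\geqslant b^{j-k}L$. Then $|l_{j'}|\leqslant|l_j|/b$ for $j'<j$. Fix all variables except $y_j$, and apply Lemma \ref{lem:Mautner} to the bump $\beta\,m_j$ with $x=y_1\cdots y_{j-1}$. The factor $R(y_{j+1}\cdots y_k)$ is unitary. Integrating in the other variables with the help of (i), we get the bound
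$$
C\,C_*^k\exp\bigl(C'k|l_j|/b-\theta_0|l_j|\bigr),
$$
where $C'$ depends only on $G$. Take $b\geqslant2C'k/\theta_0$ and $\theta=b^{-k}\theta_0/2$.
\end{proof}

We need two standard tools. First, for a basis vector $Z$ consider the maximal operator $\sup_{t>0}\frac1{2t}\int_{-t}^t|f(x\exp sZ)|\,ds$. The letter $\Mcal$ stands for a composition of boundedly many of these. By the one-dimensional theorems of Hardy--Littlewood and {\sc Fefferman and Stein}~\cite{FeS}, applied on cosets, $\Mcal$ is bounded on $L^p(U)$ and $L^p(U;\ell^2)$ for $1<p<\infty$. Coordinates of the second kind show that
\begin{equation}\label{eq:dominate}
\sup_{H\in\af}|T_H(m)f|\leqslant C\,\Mcal f
\end{equation}
if $m$ has a bounded, compactly supported density on $U$ or on some $U_i$. Summing over dilates, we get the same for Schwartz densities on $U_i$ and for the restriction of $k_j$ to a bounded set. Hence \eqref{eq:dominate} holds for the words $v_t$ of Proposition \ref{pro:decomp}, uniformly in $t$ and $\zeta$.

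Second, let $\mathcal L_i=-\sum R(Z)^2$, summed over the basis of $\uf_{\alpha_i}$. This is the sub-Laplacian of the stratified group $U_i$. Choose a real $\chi\in C_c^\infty(0,\infty)$ with $\sum_{l\in\Z}\chi(e^{-2l}s)^2=1$ for $s>0$, and put
$$
\Delta_l^i=\chi(e^{-2l}\mathcal L_i),\qquad\Delta_k=\Delta_{k_1}^1\cdots\Delta_{k_r}^r\quad(k\in\Z^r).
$$
By a theorem of {\sc Hulanicki}~\cite{Hu}, the kernel of $\Delta_0^i$ is a Schwartz function on $U_i$, and it has mean zero. So the kernel of $\Delta_l^i$ is a bump of level $l$ with a fixed constant. Summing successively over $k_1,\dots,k_r$ gives $\sum_k\Delta_k^*\Delta_k=I$ on $L^2(U)$. The sums $\sum_l\pm\Delta_l^i$ are uniformly bounded on $L^p$ by the multiplier theorem for stratified groups \cite[Chapter 6]{FoS}. Composing them and using Khintchine's inequality in $r$ variables, we obtain for $1<p<\infty$ the first of the mutually dual estimates
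\begin{equation}\label{eq:LP}
\bigl\|(\Delta_kf)_k\bigr\|_{L^p(\ell^2)}\leqslant C\|f\|_p\,,\qquad
\Bigl\|\sum_k\Delta_k^*g_k\Bigr\|_p\leqslant C\bigl\|(g_k)_k\bigr\|_{L^p(\ell^2)}\,.
\end{equation}

\begin{theorem}\label{thm:singular}
For $1<p<\infty$ there is $\ep\in(0,1)$ with the following property. Let $\varphi$ be cancellative, and let $\zeta$ range over a bounded set on which $\Re\zeta+\ep\rho$ is dominant. Then
$$
\biggl\|\,\sup_{H\in\Z^r}\Bigl|\sum_{k\in\Z^r,\ k\leqslant H}a(k)\,T_k(\varphi*\psi_\zeta)f\Bigr|\,\biggr\|_p\leqslant C\|f\|_p
$$
for all $f\in C_c^\infty(U)$ and all finitely supported $a:\Z^r\to\C$ with $|a|\leqslant1$.
\end{theorem}

\begin{proof}
We first fix any $\ep\in(0,1)$, and prove the estimate with $\psi_\zeta$ replaced by the word $v_t$ of Proposition \ref{pro:decomp}. We shall gain a factor $e^{-c|t|}$, where $|t|=\max_jt_j$ and $c>0$ \emph{depends only on $G$ and $p$}.
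\\[4pt]
{\bf 1)} We remove the truncation. Let $\Lambda_l^i=\mathbf 1_{l\geqslant0}\,I-E_l^i$. This operator is self-adjoint, and its kernel is a bump of level $l$. For $J\subset\{1,\dots,r\}$ and $l\in\Z^J$, let $T(w_{J,l})$ be the product of the $\Lambda_{l_i}^i$, $i\in J$, in decreasing order of $i$. Let $E_H^{J^c}$ be the product of the $E_{H_i}^i$, $i\notin J$, in increasing order. For a scalar operator $S$ we have $\mathbf 1_{l\geqslant0}\,S=E_l^iS+S\Lambda_l^i$. Applying this for $i=r,\dots,1$ gives $\mathbf 1_{l\geqslant0}\,I=\sum_JE_l^{J^c}T(w_{J,l_J})$ for $l\in\Z^r$. We put $l=H-k$ and dilate by $k$. With $m_{J,l}=w_{J,l}*\varphi*v_t$, the result is
$$
\sum_{k\leqslant H}a(k)T_k(\varphi*v_t)f=\sum_J\sum_{l\in\Z^J}E_H^{J^c}\sum_{k:\ k_J=H_J-l}a(k)T_k(m_{J,l})f.
$$
By \eqref{eq:dominate}, the supremum over $H$ is at most
$$
C\sum_J\sum_{l\in\Z^J}\Mcal\biggl[\Bigl(\sum_{h\in\Z^J}\Bigl|\sum_{k:\ k_J=h}a(k)T_k(m_{J,l})f\Bigr|^2\Bigr)^{1/2}\biggr].
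$$
By Khintchine's inequality, it therefore suffices to show that for all $a$ as in the statement,
\begin{equation}\label{eq:uncond}
\Bigl\|\sum_ka(k)T_k(m_{J,l})f\Bigr\|_p\leqslant Ce^{-c(|l|+|t|)}\|f\|_p\,.
\end{equation}
{\bf 2)} Write $m=m_{J,l}$, and let $l',l''\in\Z^r$. Lemma \ref{lem:word} applies to $T(\varphi)T(v_t)\Delta_{l''}^*$, and also to the adjoint of $\Delta_{l'}T(w_{J,l})T(\varphi)$. The geometric mean of the two resulting estimates is
\begin{equation}\label{eq:L2}
\|\Delta_{l'}T(m)\Delta_{l''}^*\|\leqslant Ce^{-\theta(|l|+|l'|+|l''|+|t|)}.
\end{equation}
Here $\theta>0$ depends only on $G$; the parameter $\ep$ enters only through $C$. Next,
$$
\sum_ka(k)T_k(m)f=\sum_{l',l''}\sum_k\Delta_{k+l'}^*\Bigl[a(k)\,\Delta_{k+l'}T_k(m)\Delta_{k+l''}^*\Bigr]\Delta_{k+l''}f.
$$
For fixed $l',l''$, the brackets define a diagonal operator on sequences of functions indexed by $k$. On $L^2(\ell^2)$ its norm is bounded by the right hand side of \eqref{eq:L2}, by dilation. On $L^{p_1}(\ell^2)$, $1<p_1<\infty$, its norm is bounded by a constant, because each bracket is dominated by $C\Mcal$. By interpolation, its norm on $L^p(\ell^2)$ is at most $Ce^{-c(|l|+|l'|+|l''|+|t|)}$ with $c=c(G,p)>0$. Now \eqref{eq:uncond} follows from \eqref{eq:LP} by summing over $l',l''$.
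\\[4pt]
{\bf 3)} Finally we choose $\ep$ so small that $\ep_1+\dots+\ep_d<c$, and sum over $t$ in Proposition \ref{pro:decomp}.
\end{proof}

\section{An integral representation over the chamber}\label{sec:repr}

For a function $F$ on $X$ we write
$$
\wt F(x,H)=e^{\rho(H)}F(xe^Ho),\qquad x\in U,\ H\in\af.
$$
Let $\mathcal S$ be the algebra of polynomials on $\af_\C^*$. It is generated by the coordinates $\omega_i$ defined by $\zeta=\sum_i\omega_i(\zeta)\alpha_i$. Each $q\in\mathcal S$ defines an operator $q(\partial)$ on $\af$, with $\omega_i(\partial)=\partial_i=\partial/\partial H_i$. For $\nu=\sum_i\nu_i\alpha_i$ with $\nu_i\in\N_0$, let $\Acal_\nu$ be spanned by the operators
\begin{equation}\label{eq:monomial}
e^{-\nu(H)}R(Z_1)\cdots R(Z_k)\,q(\partial),\qquad Z_j\in\uf_{\gamma_j},\quad\gamma_1+\dots+\gamma_k=\nu,\quad q\in\mathcal S.
\end{equation}
Then $\Acal=\bigoplus_\nu\Acal_\nu$ is the graded algebra of $UA$-invariant differential operators on $X$. It is stable under conjugation by $e^\rho$. Let $\Acal_+$ be the sum of those $\Acal_\nu$ for which \emph{all} $\nu_i$ are positive. We shall see that elements of $\Acal_+$ turn the Poisson kernel into kernels covered by Theorem \ref{thm:singular}. The task is to recover $\wt F$ from its images under such operators.

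For $\Theta\subset\{1,\dots,r\}$, let $\mathrm{pr}_\Theta$ be the projection of $\Acal$ onto the sum $\Acal^\Theta$ of those $\Acal_\nu$ for which $\nu$ is supported in $\Theta$. It is an algebra homomorphism. Let $W_\Theta$ be generated by the $s_i$, $i\in\Theta$, and let $X_\Theta\cong U_\Theta\times\af$ be the symmetric space of the corresponding Levi subgroup, where $U_\Theta$ is generated by the $U_i$, $i\in\Theta$. The invariant operators of $X_\Theta$, acting on the functions $\wt F$, form a subalgebra of $\Acal^\Theta$. Harish-Chandra's isomorphism \cite[Chapter II, \S5]{He} says that this subalgebra consists of operators $L_q^\Theta$, $q\in\mathcal S^{W_\Theta}$, and that these are determined within it by $\mathrm{pr}_\emptyset L_q^\Theta=q(\partial)$. (The difference between $\rho$ and the half sum for $X_\Theta$ is fixed by $W_\Theta$.) Furthermore,
\begin{equation}\label{eq:HC}
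\mathrm{pr}_{\Theta'}L_q^\Theta=L_q^{\Theta'}\quad(\Theta'\subset\Theta),\qquad\quad L_{\omega_i}^\Theta=\partial_i\quad(i\notin\Theta).
\end{equation}
Indeed, $\mathrm{pr}_{\Theta'}$ describes the action on functions invariant under a unipotent radical which the smaller Levi subgroup normalises, so it maps invariant operators to invariant operators. For $i\notin\Theta$, the operator $\partial_i$ comes from the centre of the Levi subgroup. We omit $\Theta$ when it is the full set. Thus $L_q\wt F=q(\zeta)\wt F$ for $F\in\Ecal_\zeta$.

\begin{lem}\label{lem:lift}
There is a linear map $\sigma:\mathcal S\to\Acal$ with $\sigma(1)=1$ and $\sigma(uq)=\sigma(u)L_q$ for $u\in\mathcal S$, $q\in\mathcal S^W$, such that
$$
\tau(u):=\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}\Bigl(\prod_{i\notin I}\partial_i\Bigr)\,\sigma\Bigl(u\prod_{i\in I}\omega_i\Bigr)
$$
belongs to $\Acal_+$ for every $u\in\mathcal S$.
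\end{lem}

\begin{proof}
By induction on $|\Theta|$ we construct linear maps $\sigma_\Theta:\mathcal S\to\Acal^\Theta$ with
$$
\sigma_\Theta(1)=1,\qquad\sigma_\Theta(uq)=\sigma_\Theta(u)L_q^\Theta\quad(q\in\mathcal S^{W_\Theta}),\qquad\mathrm{pr}_{\Theta'}\sigma_\Theta=\sigma_{\Theta'}\quad(\Theta'\subset\Theta).
$$
Start with $\sigma_\emptyset(u)=u(\partial)$. By Chevalley's theorem, $\mathcal S$ has a basis over $\mathcal S^{W_\Theta}$ which contains $1$. For $u$ in this basis, the elements $\sigma_{\Theta'}(u)$, $\Theta'\subsetneq\Theta$, agree in their common homogeneous components. Let $\sigma_\Theta(u)$ have all these components, and none whose support is the whole of $\Theta$. Extend $\sigma_\Theta$ to $\mathcal S$ by the second identity. The third one holds on the basis, and hence everywhere by \eqref{eq:HC}.

Let $\sigma$ be the map for the full set. If $\Theta$ is the complement of $\{i\}$, then $\partial_i$ commutes with $\Acal^\Theta$, so $\sigma_\Theta(u\omega_i)=\sigma_\Theta(u)\partial_i=\partial_i\sigma_\Theta(u)$. The terms of $\mathrm{pr}_\Theta\tau(u)$ indexed by $I\not\ni i$ and $I\cup\{i\}$ therefore cancel. Thus $\tau(u)$ has no component with $\nu_i=0$.
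\end{proof}

For the rest of this section, $f\in C_c^\infty(U)$ and $F_\zeta=P_\zeta f$. By \eqref{eq:Upicture}, $\wt F_\zeta(\cdot,H)=e^{\zeta(H)}T_H(\psi_\zeta)f$. With $Q\in\Acal$ we associate the operators
$$
Q(\kappa,\zeta)f(x)=e^{-\zeta(\kappa)}\,(Q\wt F_\zeta)(x,\kappa),\qquad\kappa\in\af.
$$
This expression is entire in $\zeta$. Every left-invariant derivative of $g\mapsto e^{-(\zeta+\rho)\Iw(g^{-1}y)}$ is bounded by a constant times the modulus of this function, by the cocycle identity $\Iw(g'g)=\Iw(g'\mathsf k(g))+\Iw(g)$. Hence, for bounded $\zeta$,
\begin{equation}\label{eq:crude}
|Q(\kappa,\zeta)f|\leqslant C\,T_\kappa(|\psi_\zeta|)|f|.
\end{equation}
We shall also use the mean value property. If $h\in C_c^\infty(X)$ is $K$-invariant, nonnegative, nonzero and supported close to $o$, then
\begin{equation}\label{eq:mean}
F(go)=C(\zeta)\int_XF(gz)h(z)\,dz\qquad(F\in\Ecal_\zeta,\ g\in G),
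\end{equation}
with $C(\zeta)$ holomorphic near $\lambda$. A \emph{box} is a product of bounded intervals in $\af=\R^r$.

\begin{pro}\label{pro:boxes}
Let $Q\in\Acal_+$ and $1<p<\infty$, and let $Q(\kappa)$ be a $\zeta$-derivative, of any order, of $Q(\kappa,\zeta)$ at $\lambda$. Then for $a\in L^\infty(\af)$,
$$
\biggl\|\,\sup_{\text{\rm boxes }\Bcal}\Bigl|\int_\Bcal a(\kappa)\,Q(\kappa)f\,d\kappa\Bigr|\,\biggr\|_p\leqslant C\|a\|_\infty\|f\|_p\,.
$$
\end{pro}

\begin{proof}
By Cauchy's formula it suffices to treat $Q(\kappa,\zeta)$, uniformly for $\zeta$ near $\lambda$. We may assume that $Q$ has the form \eqref{eq:monomial}. Differentiate \eqref{eq:mean}, letting the derivatives fall on $h$, and write $z=e^Yyo$ with $Y\in\af$, $y\in U$. This gives
$$
q(\partial)\wt F_\zeta(\cdot,\kappa)=\int T_{\kappa+Y}(h_Y)\,\wt F_\zeta(\cdot,\kappa+Y)\,dY,
$$
where $Y$ runs through a compact set and $h_Y$ through a bounded subset of $C_c^\infty(U)$. Consequently,
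$$
Q(\kappa,\zeta)f=\int T_{\kappa+Y}(\varphi_Y*\psi_\zeta)f\,dY,\qquad T(\varphi_Y)=e^{(\zeta+\nu)(Y)}R(Z_1)\cdots R(Z_k)T(h_Y).
$$
Each ideal $\uf^i$ contains one of the $Z_j$. Commuting that factor to the left, we see that the $\varphi_Y$ form a bounded family of cancellative functions.

By monotone convergence we may assume that $a$ has compact support. Write $\kappa+Y=k+t$ with $k\in\Z^r$ and $t\in[0,1)^r$. For fixed $t$ and $Y$, the sum over those $k$ with $\kappa\in\Bcal$ is an alternating sum of $2^r$ sums over orthants $\{k\leqslant H\}$. Apply Theorem \ref{thm:singular}, conjugated by $\delta_t$, and integrate in $t$ and $Y$.
\end{proof}

\begin{lem}\label{lem:decay}
Let $Q\in\Acal_+$. There are $\theta>0$ and a neighbourhood $\Vcal$ of $\lambda$ such that for $f\in C_c^\infty(U)$ and compact $\Omega\subset U$,
$$
|Q(\kappa,\zeta)f(x)|\leqslant C(f,\Omega)\,e^{-\theta|\kappa|}\qquad(x\in\Omega,\ \kappa\in\af,\ \zeta\in\Vcal).
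$$
\end{lem}

\begin{proof}
Let $Q$ have the form \eqref{eq:monomial}, and let \eqref{eq:monotone} hold on $\Vcal$. Put $\Omega_\kappa=\delta_{-\kappa}(\Omega^{-1}\operatorname{supp}f)$ and $I(\kappa)=\int_{\Omega_\kappa}\psi_{-\ep\rho}$. By \eqref{eq:crude}, the left hand side is at most $CI(\kappa)$. On $\Omega$ we can also express $R(Z_1)\cdots R(Z_k)$ by right-invariant operators, which commute with $T_\kappa(\psi_\zeta)$ and fall on $f$. Applying \eqref{eq:crude} to $q(\partial)$ then gives the second bound $Ce^{-\nu(\kappa)}I(\kappa)$.

We claim that
$$
I(\kappa)\leqslant Ce^{C_1\ep|\kappa|}\min\bigl(1,e^{\kappa_1},\dots,e^{\kappa_r}\bigr),
$$
with $C_1$ depending only on $G$. We have $\psi_{-\ep\rho}=\psi_{\ep\rho}\,e^{2\ep\rho\Iw}$, where $\psi_{\ep\rho}$ is integrable and $e^{4\rho\Iw}$ is a polynomial. So the integral of $\psi_{-\ep\rho}$ over $\{|y|\leqslant1\}\cdot\Omega_\kappa$ is at most $Ce^{C_1\ep|\kappa|}$. Suppose that $\kappa_i<0$, and let $Z\in\uf_{\alpha_i}$ be a unit vector. The $\uf_{\alpha_i}$-component of $\log y$ is a homomorphism on $U$, and it is $O(e^{\kappa_i})$ on $\Omega_\kappa$. Hence at least $ce^{-\kappa_i}$ of the sets $\exp(sZ)\Omega_\kappa$, $|s|\leqslant1$, are disjoint. By the cocycle identity, the integral over each is comparable with $I(\kappa)$. This proves the claim.

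Let $c=(2\sum_i\nu_i)^{-1}$. If some $\kappa_i\leqslant-c|\kappa|$, we use the first bound. Otherwise $\nu(\kappa)\geqslant|\kappa|/2$, because all $\nu_i\geqslant1$, and we use the second. It remains to take $\ep$ small.
\end{proof}

Let $\pi(\zeta)=\prod_{\alpha\in\Sigma^+}\langle\zeta,\alpha\rangle$. The $\mathcal S^W$-valued pairing $(u,u')\mapsto\sum_wu(w\zeta)u'(w\zeta)/\pi(w\zeta)$ on the free $\mathcal S^W$-module $\mathcal S$ is perfect; this is Poincar\'e duality for the coinvariant algebra, see {\sc Demazure}~\cite{De}. Choose dual bases $(u_j)$ and $(u_j^*)$, and put
\begin{equation}\label{eq:cj}
Q_j=\tau(u_j)\in\Acal_+\,,\qquad c_j(Y,\zeta)=\sum_{w\in W}\frac{u_j^*(w\zeta)}{\pi(w\zeta)}\,e^{w\zeta(Y)}.
\end{equation}
The function $c_j$ is entire in $\zeta$, because $\pi c_j$ is skew.

\begin{theorem}\label{thm:repr}
For $f\in C_c^\infty(U)$ and $\zeta$ in a neighbourhood of $\lambda$,
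\begin{equation}\label{eq:repr}
\wt F_\zeta(x,H)=\sum_j\int_{\kappa\leqslant H}c_j(H-\kappa,\zeta)\,e^{\zeta(\kappa)}\,Q_j(\kappa,\zeta)f(x)\,d\kappa\,.
\end{equation}
One may differentiate with respect to $\zeta$ under the integral sign.
\end{theorem}

\begin{proof}
Let $\Re\zeta+\ep\rho$ be dominant. Then $\Re\,w\zeta(Y)\leqslant(\Re\zeta+2\ep\rho)(Y)$ for $Y\geqslant0$ and $w\in W$. Division by $\pi(\zeta)$ changes the supremum of a holomorphic function by at most a constant factor, if we pass to a smaller neighbourhood. So by Lemma \ref{lem:decay}, for small $\ep$ the integrands decay exponentially, uniformly for $\zeta$ near $\lambda$. Both sides are thus holomorphic, and we may assume that $\zeta$ is regular.

In that case, the polynomials $q-q(\zeta)$, $q\in\mathcal S^W$, generate the ideal of the orbit $W\zeta$. Hence $\sigma(u)\wt F_\zeta$ depends only on the restriction of $u$ to this orbit. By the choice of the dual bases, the polynomial $e_Y=\sum_jc_j(Y,\zeta)u_j$ takes the value $e^{\mu(Y)}$ at each $\mu\in W\zeta$. On the orbit we therefore have $e_0=1$ and $\partial e_Y/\partial Y_i=\omega_ie_Y$. Fix $x$ and $H$, and consider
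$$
g(\kappa)=\sum_jc_j(H-\kappa,\zeta)\,\bigl(\sigma(u_j)\wt F_\zeta\bigr)(x,\kappa)=\bigl(\sigma(e_Y)\wt F_\zeta\bigr)(x,\kappa)\Big|_{Y=H-\kappa}\,.
$$
Then $g(H)=\wt F_\zeta(x,H)$. By the chain rule, $\partial_1\cdots\partial_rg(\kappa)$ equals $(\tau(e_Y)\wt F_\zeta)(x,\kappa)$ at $Y=H-\kappa$, which is the sum of the integrands in \eqref{eq:repr}. Finally, \eqref{eq:crude} and $T_\kappa(|\psi_\zeta|)|f|\leqslant e^{2\rho(\kappa)}\|f\|_1$ show that $g$ and its derivatives are $O(e^{2(1-\ep)\rho(\kappa)})$ on $\{\kappa\leqslant H\}$. So integration in each variable produces no terms at $-\infty$.
\end{proof}

It remains to understand the weights $c_j$. For $\mu\in W\lambda$ and a function $\Gamma$ holomorphic near $(\mu,\lambda)$, set
$$
S_\mu[\Gamma](Y,\zeta)=\sum_{w:\ w\lambda=\mu}\frac{\Gamma(w\zeta,\zeta)}{\pi(w\zeta)}\,e^{w\zeta(Y)}.
$$

\begin{lem}\label{lem:waves}
The function $S_\mu[\Gamma]$ is holomorphic near $\zeta=\lambda$. If $D$ has order at most $n$, then $DS_\mu[\Gamma](Y,\lambda)$ is $e^{\mu(Y)}$ times a linear combination of the polynomials
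\begin{equation}\label{eq:polys}
Y^{\mathbf b}\prod_{\alpha\in\Sigma'}\alpha(Y),\qquad\deg Y^{\mathbf b}\leqslant n,\quad\Sigma'\subset\Sigma_\mu^+.
\end{equation}
The coefficients depend linearly on finitely many Taylor coefficients of $\Gamma$. If $\Gamma(\mu,\lambda)=0$, then only \emph{lower terms} occur, that is, terms with $\deg Y^{\mathbf b}<n$ or $\Sigma'\ne\Sigma_\mu^+$. If $D=1$, $n=0$ and $\Gamma(\mu,\lambda)\ne0$, then the coefficient of $\prod_{\alpha\in\Sigma_\mu^+}\alpha(Y)$ is not zero.
\end{lem}

\begin{proof}
The stabiliser $W_\mu$ is generated by the reflections in $\Sigma_\mu^+$. Fix $w_1$ with $w_1\lambda=\mu$, and put $\eta=w_1(\zeta-\lambda)$. Then $w\zeta$ runs through $\mu+s\eta$, $s\in W_\mu$. Write $\pi=\pi_\mu\pi'$, where $\pi_\mu$ is the product over $\Sigma_\mu^+$. Then $\pi'(\mu)\ne0$ and $\pi_\mu(\mu+s\eta)=\sgn(s)\pi_\mu(\eta)$. With $\Gamma'=\Gamma/\pi'$,
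$$
S_\mu[\Gamma]=\frac{e^{\mu(Y)}}{\pi_\mu(\eta)}\sum_{s\in W_\mu}\sgn(s)\,\Gamma'(\mu+s\eta,\zeta)\,e^{s\eta(Y)}.
$$
If $\eta$ and $\zeta$ are regarded as independent, the sum is skew in $\eta$, which proves holomorphy. For $\Gamma'=1$ it is also skew in $Y$, so that
$$
J(Y,\eta):=\frac1{\pi_\mu(\eta)}\sum_s\sgn(s)\,e^{s\eta(Y)}=\prod_{\alpha\in\Sigma_\mu^+}\alpha(Y)\cdot\sum_{k\geqslant0}J_k(Y,\eta),
$$
where $J_k$ is a polynomial of bidegree $(k,k)$. Also $J_0\ne0$, because $\pi_\mu(\partial_Y)J(0,\eta)=|W_\mu|$. In general we expand $\Gamma'$ in a Taylor series. A monomial $q(s\eta)\,q'(\zeta-\lambda)$ contributes $e^{\mu(Y)}q'(\zeta-\lambda)\,q(\partial_Y)J(Y,\eta)$. After applying $D$ at $\lambda$, only the $J_k$ with $k+\deg q'\leqslant n$ remain, and only finitely many monomials contribute. Derivatives of the polynomials \eqref{eq:polys} are combinations of lower terms, and the assertions follow.
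\end{proof}

By the Gindikin--Karpelevi\v c formula \cite[Chapter IV, \S6]{He}, the function $\mathsf b=\pi\cf$ is holomorphic and nonzero near every point with dominant real part. Regarding $\mathsf b$ as a function of the first variable, we have
\begin{equation}\label{eq:PhiS}
e^{\rho(H)}\Phi_{D,\mu}(H)=DS_\mu[\mathsf b](H,\lambda),\qquad\mu\in[\lambda].
\end{equation}

\begin{cor}\label{cor:terms}
If $D$ has order at most $n$, then $D\wt F_\zeta(x,H)|_{\zeta=\lambda}$ is a fixed finite linear combination of terms
\begin{equation}\label{eq:term}
e^{\lambda(H)}H^{\mathbf a}\int_{\kappa\leqslant H}Y^{\mathbf b+\mathbf d}\,e^{-(\lambda-\mu)(Y)}\,Q(\kappa)f(x)\,d\kappa,\qquad Y=H-\kappa.
\end{equation}
Here $\mu\in W\lambda$, the monomial $H^{\mathbf a}Y^{\mathbf b}$ has degree at most $n$, the monomial $Y^{\mathbf d}$ occurs in $\prod_{\alpha\in\Sigma_\mu^+}(1+\alpha(Y))$, and $Q(\kappa)$ is a $\zeta$-derivative at $\lambda$ of some $Q_j(\kappa,\zeta)$.

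Write $\Re(\lambda-\mu)=\sum_iz_i\alpha_i$, so that all $z_i\geqslant0$, and let $J=\{i:z_i>0\}$. Then
\begin{equation}\label{eq:weight}
\prod_{i\notin J}(1+H_i)^{\mathbf d_i}\leqslant\varpi_\lambda(H)\qquad\text{for }H\geqslant0.
\end{equation}
\end{cor}

\begin{proof}
We have $c_j=\sum_{\mu\in W\lambda}S_\mu[u_j^*]$. Differentiate \eqref{eq:repr}, use Lemma \ref{lem:waves}, and replace $\kappa$ by $H-Y$ in the powers of $\kappa$ which come from $e^{\zeta(\kappa)}$. This gives \eqref{eq:term}.

Let $H'$ arise from $H$ by setting the coordinates in $J$ equal to zero. The left hand side of \eqref{eq:weight} is at most $\prod_{\alpha\in\Sigma_\mu^+}(1+|\alpha(H')|)$. As $W_J$ fixes $H'$, this product does not change if we replace $\mu$ by $\mu'\in W_J\mu$. Choose $\mu'$ with $\Re\langle\mu',\alpha_i\rangle\geqslant0$ for $i\in J$. Then $\gamma=\Re(\lambda-\mu')$ is a nonnegative combination of the $\alpha_i$, $i\in J$, and
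$$
0=\langle\Re\lambda,\Re\lambda\rangle-\langle\Re\mu',\Re\mu'\rangle=\langle\gamma,\gamma\rangle+2\langle\gamma,\Re\mu'\rangle\geqslant\langle\gamma,\gamma\rangle.
$$
So $\mu'\in[\lambda]$, and \eqref{eq:weight} follows since $0\leqslant H'\leqslant H$.
\end{proof}

\section{A Fatou theorem for all eigenvalues}\label{sec:Fatou}

Any two points of $B$ lie in a common $K$-translate of $B_0$, since $B_0$ is open and dense. By compactness, a partition of unity and $K$-equivariance, we may therefore use the following \emph{localisation} in the proofs of Theorem \ref{thm:main}(A) and Proposition \ref{pro:smooth}: the support of $f$ and the point $\xi$ lie in a fixed compact subset of $B_0$. Then $\xi=kM$ with $k=x\,m_k\,e^{H_k}n_k\in UMAN$, where all factors are bounded and $\Iw(x)=-H_k$. Moreover,
\begin{equation}\label{eq:local}
ke^H=x\,e^{H+H_k}\,m_k\,(e^{-H}n_ke^H).
\end{equation}
The last factor is bounded for $H\geqslant0$ and tends to $e$ as $H\to\infty$.

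\begin{proof}[{\bf Proof of Theorem \ref{thm:main}(A)}]$\,$
\\
{\bf 1)} Let $f\in C_c^\infty(U)$, and let $|F|_n$ be the sum of the moduli of all $\zeta$-derivatives of $P_\zeta f$ at $\lambda$ of order at most $n$. We first show that for compact $\Omega\subset U$ and $H^0\in\af$, the radial maximal function
$$
F^*(x)=\sup_{H\geqslant H^0}|F|_n(xe^Ho)\big/\Psi_{n,\lambda}(H)
$$
satisfies
\begin{equation}\label{eq:radial}
\|F^*\|_{L^p(\Omega)}\leqslant C\|f\|_p\,.
\end{equation}
A bounded shift of $H$ changes $\Psi_{n,\lambda}(H)$ by a bounded factor. So after a dilation we may assume $H^0=0$. It suffices to estimate one term \eqref{eq:term}.

We divide $\af$ into blocks indexed by $m\in\N_0^r$. In the block $m$ we have $\kappa_i\geqslant0$ if $m_i=0$, and $-m_i\leqslant\kappa_i<1-m_i$ otherwise. Let $a(\kappa)=e^{\im\Im(\lambda-\mu)(\kappa)}$, and let $G_m(x)$ be the supremum of $|\int_\Bcal a(\kappa)Q(\kappa)f(x)\,d\kappa|$ over the boxes $\Bcal$ contained in this block. The part of $\{\kappa\leqslant H\}$ in the block is a box on which $0\leqslant Y_i\leqslant H_i+m_i$. Apart from $a(\kappa)$ and a unimodular constant, the weight in the integral \eqref{eq:term} is the product of the functions $Y_i^{\mathbf b_i+\mathbf d_i}e^{-z_iY_i}$. The supremum and the total variation of such a factor are bounded by $C$ if $i\in J$, and by $(1+H_i+m_i)^{\mathbf b_i+\mathbf d_i}$ otherwise. Integrating by parts in each variable and using \eqref{eq:weight}, we find that \eqref{eq:term} is bounded by
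\begin{equation}\label{eq:blocks}
C\,e^{\rho(H)}\Psi_{n,\lambda}(H)\sum_m(1+|m|)^{C}\,G_m(x).
\end{equation}

By Proposition \ref{pro:boxes}, $\|G_m\|_p\leqslant C\|f\|_p$. On $\Omega$ we can do better. Let $m_i=|m|\geqslant1$, and let $Z\in\uf_{\alpha_i}$ be a unit vector. The operators $e^{-H_i}R(Z)Q_j$ also belong to $\Acal_+$, and $e^{\kappa_i+m_i}$ is bounded on the block. So Proposition \ref{pro:boxes} provides a function $G_m'$ with $\|G_m'\|_p\leqslant C\|f\|_p$, such that every integral $g$ in the definition of $G_m$ satisfies $|R(Z)g|\leqslant e^{-|m|}G_m'$. Sobolev's inequality on an interval of length $e^{|m|}$ gives
$$
G_m(x)^p\leqslant Ce^{-|m|}\int_\R\bigl(G_m^{\,p}+G_m'^{\,p}\bigr)(x\exp sZ)\,ds.
$$
Each curve $s\mapsto x\exp sZ$ spends a bounded time in $\Omega$. Hence $\|G_m\|_{L^p(\Omega)}\leqslant Ce^{-|m|/p}\|f\|_p$, and \eqref{eq:radial} follows from \eqref{eq:blocks}.
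\\[4pt]
{\bf 2)} Let $x\in\Omega$, $H\geqslant0$, and let $z_0$ range over a bounded subset of $X$. Differentiating \eqref{eq:mean} with respect to $\zeta$, we obtain
$$
|F|_n(xe^Hz_0)\leqslant C\iint|F|_n\bigl(x\,\delta_H(y)\,e^{H+Y}o\bigr)\,dy\,dY,
$$
where $y$ and $Y$ run through fixed compact sets. The points $x\,\delta_H(y)$ stay in a compact set $\Omega'$. For suitable $H^0$, it follows from \eqref{eq:dominate} that
\begin{equation}\label{eq:nontang}
|F|_n(xe^Hz_0)\leqslant C\,\Psi_{n,\lambda}(H)\,\Mcal(\mathbf 1_{\Omega'}F^*)(x).
\end{equation}
{\bf 3)} Now let $f\in C^\infty(B)$, and localise. By \eqref{eq:local}, each $z\in\Gamma_a(\xi)$ has the form $xe^Hz_0$ with $H\geqslant0$ and with $z_0$ and $z^+-H$ bounded. Apply $D$ to \eqref{eq:pictures}. The $\zeta$-derivatives of $f_\zeta$ at $\lambda$ lie in $C_c^\infty(U)$ and have $L^p$ norm at most $C\|f\|_p$. So Leibniz' rule, \eqref{eq:nontang} and \eqref{eq:radial} prove the assertion for smooth $f$. The general case follows by approximation and Fatou's lemma.
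\end{proof}

Next we compute the asymptotics for smooth data.

\begin{pro}\label{pro:smooth}
For $f\in C^\infty(B)$ there are continuous functions $V_\mu f$ on $B$, $\mu\in[\lambda]$, with $V_\lambda f=f$, such that \eqref{eq:Fatou} holds for every $D$, uniformly in $\xi\in B$ and $z\in\Gamma_a(\xi)$ as $z^+\to\infty$.
\end{pro}

\begin{proof}
{\bf 1)} First let $f\in C_c^\infty(U)$, and let $x$ stay in a compact set. We call a quantity negligible if it is $o(e^{\rho(H)}\Psi_{n,\lambda}(H))$ as $H\to\infty$, uniformly in $x$. Divide a term \eqref{eq:term} by $e^{\rho(H)}\Psi_{n,\lambda}(H)$. By \eqref{eq:weight}, Lemma \ref{lem:decay} and Cauchy's formula, its integrand is then bounded by
$$
C(1+|\kappa|)^Ce^{-\theta|\kappa|}\prod_{i\in J}e^{-z_i(H_i-\kappa_i)/2}.
$$
If $\mu\notin[\lambda]$, then $J\ne\emptyset$, and the term is negligible by dominated convergence. If $\mu\in[\lambda]$, then $J=\emptyset$ and the bound holds for all $\kappa\in\af$, so we may extend the integral to $\af$ with a negligible error. Reassembling the terms, we find that $D\wt F_\zeta(x,H)|_{\zeta=\lambda}$ differs negligibly from $\sum_{\mu\in[\lambda]}DS_\mu[\Gamma_x](H,\lambda)$, where
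$$
\Gamma_x(\zeta',\zeta)=\sum_ju_j^*(\zeta')\int_\af e^{(\zeta-\zeta')(\kappa)}\,Q_j(\kappa,\zeta)f(x)\,d\kappa.
$$
By Lemma \ref{lem:decay}, this function is holomorphic near $(\mu,\lambda)$ for $\mu\in[\lambda]$, and continuous in $x$. Put $V_\mu'f(x)=\Gamma_x(\mu,\lambda)/\mathsf b(\mu)$. Then $\Gamma_x-V_\mu'f(x)\,\mathsf b$ vanishes at $(\mu,\lambda)$. By Lemma \ref{lem:waves} it contributes only lower terms, which are negligible. In view of \eqref{eq:PhiS},
\begin{equation}\label{eq:Uasymp}
DP_\zeta f(xe^Ho)\big|_{\zeta=\lambda}=\sum_{\mu\in[\lambda]}\Phi_{D,\mu}(H)\,V_\mu'f(x)+o\bigl(\Psi_{n,\lambda}(H)\bigr).
\end{equation}
{\bf 2)} Let $\zeta$ be close to $\lambda$ with $\Re\zeta$ strictly dominant. Multiply \eqref{eq:repr} by $e^{-\zeta(H)}$ and let $H\to\infty$. The left hand side is $T_H(\psi_\zeta)f(x)$ and tends to $\cf(\zeta)f(x)$. On the right only the term $w=e$ of \eqref{eq:cj} survives, and the limit is $\Gamma_x(\zeta,\zeta)/\pi(\zeta)$. Thus $\Gamma_x(\zeta,\zeta)=\mathsf b(\zeta)f(x)$. Letting $\zeta\to\lambda$, we obtain $V_\lambda'f=f$.
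\\[4pt]
{\bf 3)} Now let $f\in C^\infty(B)$, and localise. A point $z\in\Gamma_a(\xi)$ can be written as $ke^Hyo=k\,\delta_H(y)e^Ho$ with $y\in U$ and $z^+-H$ bounded. As $H\to\infty$ we have $\delta_H(y)\to e$, whence $z^+=H+o(1)$. By \eqref{eq:local}, also $z=x'e^{H'}o$ with $x'\to x$ and $H'=z^++H_k+o(1)$, uniformly. By Lemma \ref{lem:waves}, $\Phi_{D,\mu}=O(\Psi_{n,\lambda})$, and for bounded $Y$,
$$
\Phi_{D,\mu}(H+Y)=e^{(\mu-\rho)(Y)}\Phi_{D,\mu}(H)+o\bigl(\Psi_{n,\lambda}(H)\bigr).
$$
Apply $D$ to \eqref{eq:pictures}. By \eqref{eq:Uasymp}, the terms in which a derivative falls on $f_\zeta$ are $O(\Psi_{n-1,\lambda})$. The remaining term gives \eqref{eq:Fatou} with $V_\mu f(\xi)=e^{(\mu-\rho)(H_k)}V_\mu'f_\lambda(x)$. Since $\Iw(x)=-H_k$, we have $V_\lambda f=f$.
\end{proof}

By Lemma \ref{lem:waves}, the polynomial $e^{\rho-\mu}\Phi_{D,\mu}$ has degree at most $n+|\Sigma_\lambda^+|$. We call $D$ \emph{nondegenerate at $\mu$} if this degree is attained. The same lemma shows that $D=1$ is nondegenerate at every $\mu\in[\lambda]$. If $\lambda$ is regular, every $D\ne0$ is nondegenerate.

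\begin{lem}\label{lem:recover}
Let $D$ be nondegenerate at $\mu\in[\lambda]$. There are $H_0$ in the open chamber and $C>0$ such that for $f\in C^\infty(B)$ and $1\leqslant p\leqslant\infty$,
$$
\|V_\mu f\|_p\leqslant C\,\limsup_{t\to\infty}\frac{\|\Poiss_{D,\lambda}f(\,\cdot\,e^{tH_0}o)\|_{L^p(K)}}{\Psi_{n,\lambda}(tH_0)}\,.
$$
Moreover, the functions $V_\mu f$ are uniquely determined by \eqref{eq:Fatou} with $D=1$, and hence depend linearly on $f$.
\end{lem}

\begin{proof}
For $\mu'\in[\lambda]$, let $a_{\mu'}$ be the value at $H_0$ of the part of degree $n+|\Sigma_\lambda^+|$ of $e^{\rho-\mu'}\Phi_{D,\mu'}$. Choose $H_0$ so that $a_\mu\ne0$ and the numbers $\Im\mu'(H_0)$ are distinct. Then $\Psi_{n,\lambda}(tH_0)$ is comparable with $\Psi(t)=t^{n+|\Sigma_\lambda^+|}e^{t(\Re\lambda-\rho)(H_0)}$ for $t\geqslant1$, and uniformly in $k$,
$$
\Psi(t)^{-1}\,\Poiss_{D,\lambda}f(ke^{tH_0}o)=\sum_{\mu'\in[\lambda]}a_{\mu'}\,e^{\im t\,\Im\mu'(H_0)}\,V_{\mu'}f(kM)+o(1).
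$$
Multiply by $e^{-\im t\,\Im\mu(H_0)}$ and average over $t\in[T,2T]$. As $T\to\infty$, the averages converge uniformly to $a_\mu V_\mu f$. Both assertions follow.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}(B)}]
By Lemma \ref{lem:recover} and part (A), both with $D=1$, each $V_\mu$ extends to a bounded operator on $L^p(B)$. Let $f$ be $K$-finite. Since $\Re\mu$ is dominant, $\Poiss_\mu$ is a $K$-equivariant bijection onto $\Ecal_\mu=\Ecal_\lambda$. Hence $\Poiss_\lambda f=\Poiss_\mu g$ with a $K$-finite, and thus smooth, function $g$. For $D=1$, the weight \eqref{eq:Psi} and the partial waves \eqref{eq:Phi} do not change if $\lambda$ is replaced by $\mu$. Proposition \ref{pro:smooth} for $\Poiss_\mu g$ shows that the amplitude of $\Phi_{1,\mu}$ is $g$. By uniqueness, $g=V_\mu f$. So $\Poiss_\lambda=\Poiss_\mu V_\mu$ on $L^p(B)$, by density. This identity determines $V_\mu$, because $\Poiss_\mu$ is injective. Exchanging $\lambda$ and $\mu$ gives the inverse.

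Let $f\in L^p(B)$ and $a\in\N$. Let $\mathcal Of(\xi)$ be the upper limit, as $z^+\to\infty$ in $\Gamma_a(\xi)$, of
$$
\Bigl|\Poiss_{D,\lambda}f(z)-\sum_{\mu\in[\lambda]}\Phi_{D,\mu}(z^+)V_\mu f(\xi)\Bigr|\Big/\Psi_{n,\lambda}(z^+).
$$
For smooth $g$, Proposition \ref{pro:smooth} gives $\mathcal Of=\mathcal O(f-g)$ almost everywhere. By part (A) and the boundedness of the $V_\mu$, we have $\|\mathcal O(f-g)\|_p\leqslant C\|f-g\|_p$. Hence $\mathcal Of=0$ almost everywhere.
\end{proof}

\section{Hardy spaces}\label{sec:Hardy}

The converse direction holds for all $p$, and also for polyharmonic functions. We use the customary regularisation on $K$, as in \cite{BO}.

\begin{theorem}\label{thm:converse}
Let $1\leqslant p\leqslant\infty$, and let $D$ be of order $n$ and nondegenerate at $\lambda$. Let
$$
F=\Poiss_{D,\lambda}\nu+\sum_j\Poiss_{D_j,\lambda}\nu_j\,,
$$
where the sum is finite, the $D_j$ have order less than $n$, and $\nu,\nu_j$ are analytic functionals on $B$. Suppose that
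$$
\|F\|_{*}:=\sup_{H\geqslant0}\ \|F(\,\cdot\,e^Ho)\|_{L^p(K)}\big/\Psi_{n,\lambda}(H)<\infty.
$$
Then $\nu$ is a function in $L^p(B)$ if $p>1$, and a finite measure if $p=1$. Its norm is at most $C\|F\|_*$.
\end{theorem}

\begin{proof}
By the Peter--Weyl theorem, there is an approximate identity $(\chi_m)$ on $K$ consisting of nonnegative $K$-finite functions of integral one. The function $F_m(z)=\int_K\chi_m(k)F(k^{-1}z)\,dk$ has the same form as $F$, with the smooth data $\chi_m*\nu$ and $\chi_m*\nu_j$. Also $\|F_m\|_*\leqslant\|F\|_*$. By Proposition \ref{pro:smooth}, the terms of $F_m$ which involve the $D_j$ are $o(\Psi_{n,\lambda})$. Lemma \ref{lem:recover} with $\mu=\lambda$ therefore gives $\|\chi_m*\nu\|_p\leqslant C\|F\|_*$. A subsequence converges weak* in $L^p(B)$, or in the space of measures if $p=1$. The limit agrees with $\nu$ on the $K$-finite functions. These are dense in the space of analytic functions, so the limit is $\nu$.
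\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}(C)}]
Necessity and the upper bound follow from part (A). Conversely, $F=\Poiss_\lambda\nu$ for an analytic functional $\nu$ by \cite{KKM}, and Theorem \ref{thm:converse} applies with $D=1$.
\end{proof}

\begin{cor}
Let $1<p<\infty$ and $a\geqslant0$. A function $F\in\Ecal_\lambda$ belongs to $\Poiss_\lambda(L^p(B))$ if and only if $\xi\mapsto\sup_{z\in\Gamma_a(\xi)}|F(z)|/\Psi_{0,\lambda}(z^+)$ belongs to $L^p(B)$.
\end{cor}

\section{Examples, sharpness, open questions}\label{sec:exa}

\begin{rem}[The weight]
Let $\phi_\lambda=\Poiss_\lambda1$ be the spherical function. Since $\phi_\mu=\phi_\lambda$, we have $V_\mu1=1$. By Proposition \ref{pro:smooth} and Lemma \ref{lem:waves}, there are constants $C_\mu\ne0$ such that for $|Y|\leqslant1$ and $H\to\infty$,
\begin{equation}\label{eq:spherical}
\phi_\lambda(e^{H+Y}o)=\sum_{\mu\in[\lambda]}C_\mu\,e^{(\mu-\rho)(H+Y)}\prod_{\alpha\in\Sigma_\mu^+}\alpha(H)+o\bigl(\Psi_{0,\lambda}(H)\bigr).
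\end{equation}
The exponentials are linearly independent as functions of $Y$. Hence there is $a>0$ such that $\sup_{|Y|\leqslant a}|\phi_\lambda(e^{H+Y}o)|\geqslant c\,\Psi_{0,\lambda}(H)$ for all $H\geqslant0$. The reverse inequality follows from Theorem \ref{thm:main}(A). So $\Psi_{0,\lambda}$ is the exact envelope of the spherical function on the whole closed chamber. If $[\lambda]=\{\lambda\}$, then \eqref{eq:Fatou} and \eqref{eq:spherical} give the familiar form of Fatou's theorem: $\Poiss_\lambda f/\phi_\lambda\to f$ admissibly almost everywhere.
\end{rem}

\begin{rem}[The range of $p$]
The operator $f\mapsto\Poiss_\lambda f(\,\cdot\,e^Ho)$ has a continuous $K$-invariant kernel on $B\times B$. So its norm on $L^1(B)$ and on $L^\infty(B)$ equals $\phi_{\Re\lambda}(e^Ho)$. By \eqref{eq:spherical}, along a ray $tH_0$ in the open chamber this exceeds $\Psi_{0,\lambda}$ by a factor of order $t^k$, where $k=|\Sigma_{\Re\lambda}^+|-|\Sigma_\lambda^+|$. We have $k>0$ precisely when $[\lambda]\ne\{\lambda\}$. For all these $\lambda$, parts (A) and (C) of Theorem \ref{thm:main} fail at $p=1$ and $p=\infty$.
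\end{rem}

\noindent
\textbf{The disk.} Here $\lambda=s\alpha_1$, $\rho=\alpha_1/2$, and $R=\alpha_1(z^+)$ is the hyperbolic distance from $z$ to $0$. Up to constant factors, the polyharmonic kernels of \cite{PSW} correspond to $D=\partial_s^{\,n}$ if $s\ne0$, and to $D=\partial_s^{\,2n}$ if $s=0$. All these operators are nondegenerate. The eigenvalues in $(-\infty,-\frac14)$, which are excluded in \cite[Theorem 6.5]{PSW}, correspond to imaginary $s\ne0$. For them, and for $f\in L^p$ with $p>1$, Theorem \ref{thm:main} gives
$$
\frac{e^{R/2}}{R^n}\int(\log P(z,\xi'))^n\,P(z,\xi')^{s+1/2}f(\xi')\,d\xi'
=\cf(s)\,e^{sR}f(\xi)+(-1)^n\,\cf(-s)\,e^{-sR}\,Vf(\xi)+o(1)
$$
as $z\to\xi$ non-tangentially, for almost every $\xi$. Here $d\xi'$ is normalised arc length and
$$
\cf(s)=\frac{\Gamma(s)}{\sqrt\pi\,\Gamma(s+\frac12)}\,,\qquad
V\xi^m=\Bigl(\prod_{j=0}^{|m|-1}\frac{j+\frac12+s}{j+\frac12-s}\Bigr)\,\xi^m\quad(m\in\Z).
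$$
The formula for $V$ follows by comparing the lowest order terms at $z=0$ in $\Poiss_\lambda\xi^m=\Poiss_{-\lambda}V\xi^m$.

\begin{cor}
Let $\nu$ be an analytic functional on the circle. If $R^{-1}\int P(z,\xi)\log P(z,\xi)\,d\nu(\xi)$ is bounded on the disk, then $\nu$ is a measure with bounded density.
\end{cor}

This is the case $s=\frac12$, $D=\partial_s$, $p=\infty$ of Theorem \ref{thm:converse}, and it answers \cite[Question 7.3]{PSW} affirmatively. Theorem \ref{thm:converse} says nothing about the functionals $\nu_j$ of lower order, and its hypothesis does not imply the existence of boundary limits. This is shown by the example of Borichev in \cite[Proposition 7.4]{PSW}.

The Fatou theorem of \cite{PSW} also covers measures, and allows wider approach regions at $s=0$. Our method needs $p>1$ and treats only the regions $\Gamma_a$, which leaves two questions.

\begin{ques}
Suppose that $[\lambda]\ne\{\lambda\}$ and $r\geqslant2$. What is the largest Orlicz class of functions $f$ for which \eqref{eq:Fatou} holds almost everywhere?
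\end{ques}

\begin{ques}
For singular $\lambda$, how far can the admissible regions in Theorem \ref{thm:main} be widened?
\end{ques}

\end{document}
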